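# Hiding a Community in a Random Network with Noisy Parities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how closely a polynomial-time test can approach the detection boundary for a dense subgraph planted in an Erdős–Rényi graph on $N$ vertices. Verzelen and Arias-Castro attained this boundary in sparse graphs by an exhaustive scan, and asked for an efficient test when the community has bounded average degree. We derive lower bounds from one standard assumption that does not involve graphs: the exponent of the time needed to learn a noisy parity of $w$ variables grows with $w$. For every polynomial time bound and every constant $K$, we find sparse regimes, a factor $K$ above the boundary, in which adding a few edges at the community makes the graph indistinguishable from the null. The same holds for a clique of size $(\log N)^{1+c}$ in $\mathbb G(N,1/2)$. Hence no polynomial-time test that is increasing in the graph comes within a constant factor of the boundary, and no polynomial-time algorithm certifies that $\mathbb G(N,1/2)$ has no clique of size $K\log N$. We do not rule out tests whose power can be destroyed by adding edges.

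## 1 Introduction

We observe a graph on the vertex set $[N]$ and must decide whether it contains a community. Under the null distribution $\mathbb P_0=\mathbb G(N,p_0)$, each pair is an edge with probability $p_0$, independently. Under $\mathbb P_S$, the pairs inside an unknown set $S$ of $n$ vertices have probability $p_1>p_0$ instead. Put $\lambda_0=Np_0$ and $\lambda_1=np_1$. The scan statistic $W_n^*$ is the largest number of edges spanned by $n$ vertices.

Arias-Castro and Verzelen [AV14, VA15] studied the statistical limits of this problem. Suppose that $\lambda_0=(N/n)^\alpha$ with $\alpha\in(0,1)$ fixed. Their broad scan test succeeds once $\lambda_1>2/(1-\alpha)$, and for small communities this is optimal up to a constant [VA15, Theorem 1 and Section 4]. The test is an exhaustive search. Open Problem 3 of [VA15] asks for a polynomial-time substitute when $n^2/N=O(1)$, $\lambda_0\to\infty$ and $\lambda_1=O(1)$, and points to the link with the planted clique problem.

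Hardness results in this area usually assume that planted clique is hard, or concern a restricted model of computation. We start from the problem of learning sparse parities with noise, and treat the sparse regime and planted clique by the same reduction.

### 1.1 Hypothesis testing

A test $\phi$ maps graphs to $\{0,1\}$ and may be randomized. Its risk is
$$\mathbb P_0(\phi=1)+\max_{|S|=n}\mathbb P_S(\phi=0).$$
It is *asymptotically powerful* if the risk tends to $0$, and *asymptotically powerless* if the risk is at least $1-o(1)$. We measure its cost by its size as a circuit, so a polynomial-time test has size $N^A$ for some $A$.

A test is *increasing* if adding an edge never lowers the probability that $\phi=1$. This restricts the function, not the way it is computed. Examples are the total degree, scan, broad scan, largest component and triangle tests of [VA15], and tests based on the top adjacency eigenvalue or on counts of (not necessarily induced) subgraphs.

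**Definition 1.** The alternative is *$(A,\gamma)$-concealable* if the community $S$, a graph $G_1$ drawn from the alternative with $S$ uniformly located, and a second graph $G$ can be coupled so that:

1. with probability tending to one, $G$ is obtained from $G_1$ by adding at most $N^\gamma$ edges, each with an endpoint in $S$;
2. $\mathbb P(\phi(G)=1)-\mathbb P_0(\phi=1)\to0$ for every sequence of tests of size $N^A$.

A concealable alternative defeats every test of size $N^A$ that is increasing, or that keeps its power when an adversary adds $N^\gamma$ edges.

### 1.2 Previous work

Assuming planted clique is hard, Hajek, Wu and Xu [HWX15] located the computational boundary when $p_1/p_0$ is constant; see also [BBH18]. In the regime above, $p_1/p_0=\lambda_1(N/n)^{1-\alpha}$ is polynomially large, and their reduction does not apply. For such ratios hardness is predicted by the log-density conjecture [BCC+10]. The evidence consists of lower bounds for low-degree polynomials [DMW25] and sums of squares [JPRX23].

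For planted clique itself there are lower bounds for sums of squares [BHK+19], and equivalences between many forms of the conjecture [HS24]. Rossman [Ros14] proved lower bounds for detecting cliques of constant size by monotone circuits. Such circuits can be exponentially weaker than general circuits computing increasing functions [Tar88].

The closest reductions are those of Feige [Fei02], from random 3SAT to dense subgraphs and bicliques, and of Applebaum [App13], from random local one-way functions to dense subhypergraphs. Neither has an Erdős–Rényi graph as its null instance. We know of no published reduction from noisy parities to either problem treated here.

### 1.3 Contribution

All our lower bounds are conditional on Assumption 1 below. Fix a size bound $N^A$ and any $\gamma>0$.

**Regime 1: $\lambda_0=(N/n)^\alpha$ and $\lambda_1$ bounded.** Let $K$ be arbitrary, let $\alpha$ be close enough to $1$, and let $n\le N^{1-\alpha}$. Then the alternative is concealable for all $\lambda_1\le K/(1-\alpha)$ (Theorem 2). So the test requested in [VA15] cannot be increasing, even if it is allowed to lose an arbitrary constant factor against the broad scan test.

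For $n=N^\kappa$ with any $\kappa\in(0,1)$, and $\alpha$ close to $1$, we also show that every efficiently computable upper bound on $W_n^*$ is too large by a factor $K$ under the null (Theorem 4). This covers all efficient convex relaxations of the scan statistic.

**Regime 2: $p_0$ fixed.** There is $c>0$ such that a clique of size $(\log N)^{1+c}$ is concealable (Theorem 3). Two consequences need no monotonicity. No circuit of size $N^A$ certifies the absence of such a clique in a non-vanishing fraction of random graphs. And any test of that size with type II error at most $\exp(-N^{2\gamma})$ has type I error tending to one.

| | Regime 1 | Regime 2, with $p_1=1$ |
|---|---|---|
| Scanning is powerful | $\lambda_1>2/(1-\alpha)$ | $n\ge(2+\varepsilon)\log N/\log(1/p_0)$ |
| Increasing tests of size $N^A$ are powerless | $\lambda_1\le K/(1-\alpha)$ | $n\le(\log N)^{1+c}$ |

Both regimes follow from one theorem on planting an arbitrary graph (Theorem 1).

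### 1.4 Methodology for the lower bounds

Take a random binary matrix whose entries equal one with probability $\pi$. A noisy parity on $w$ hidden columns can raise the probability that a row has ones in all of them from $\pi^w$ to $\pi^{w-\theta}$, for a constant $\theta>0$. This gains only a fraction $\theta/w$ of the exponent, and $w$ must be large for the parity to be hard.

The main step is to compound this gain. We create many disjoint hidden groups of columns and treat each group as a single column. We then hide a new parity on $w$ of the groups. The reduction may know the groups, since the new secret is which of them are linked. After $L$ rounds, $w^L$ columns are all ones with probability at least $\pi^{(w-\theta)^L}$. We use this to embed a prescribed graph layer by layer, at a cost per edge that is an arbitrarily small fraction of the usual one.

Several ingredients are borrowed. The correlation between a parity and a conjunction is used in [FGKP09], and the use of logarithmically many outputs to obtain a polynomial bias in [App13]. The nested parities resemble the product codes of Elias [Eli54], and we analyze them by the usual hybrid argument. Proving certification hard by planting a solution undetectably is known as quiet planting [BBK+21].

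### 1.5 Content

Section 2 states the assumption and two general facts. Section 3 builds the matrix with correlated columns. Section 4 contains the lower bounds. Section 5 discusses their scope, and Section 6 proves two auxiliary lemmas.

## 2 Preliminaries

### 2.1 Assumptions and notation

Limits are as $N\to\infty$. Circuits may depend on $N$ and on all parameters, and may use independent coins of any fixed biases. Replacing these by fair coins costs a polynomial factor and an exponentially small error. The *advantage* of a circuit between two distributions is the absolute difference of its probabilities of returning $1$.

We write $C$ for an absolute constant such that the sampling procedures of Sections 3 and 4 have size at most $N^C$ for large $N$. It does not depend on $A$ or $w$. We write $\mathbf 1$ for an all-ones vector.

A *noisy parity sample* for $T\subset[D]$ is a pair $(x,\sum_{i\in T}x_i+e \bmod 2)$, with $x$ uniform in $\{0,1\}^D$ and $e\sim\mathrm{Bern}(\eta)$ independent of $x$.

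**Assumption 1 (Sparse parities with noise).** There is $\eta\in(0,1/2)$ with the following property. For every $A$ there is $w\ge2$ such that, for all large $D$, no circuit of size $D^A$ recovers every $w$-subset $T\subset[D]$ from independent noisy parity samples with probability at least $1/2$.

The problem is a standard one in learning theory [FGKP09]. The known algorithms take time $D^{\Omega(w)}$; see [Val15]. We only assume that the exponent is unbounded, for a single noise rate, which may be close to $1/2$.

### 2.2 Some general results

We use the following decision form of the assumption. It is proved in Section 6.1.

**Lemma 1.** *Under Assumption 1, for every $A$ there is $w\ge2$ such that the following holds for all large $d$. Let $J$ be uniform in $[d]^w$. Given $J$, let $X$ be a binary matrix with columns indexed by $[w]\times[d]$, whose rows are independent with density*
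$$1+(1-2\eta)(-1)^{x(1,J_1)+\dots+x(w,J_w)}$$
*with respect to the uniform distribution. Then no circuit of size $d^A$ has advantage more than $d^{-A}$ between $X$ and a uniform matrix.*

**Proposition 1.** *Suppose that the alternative is $(A,\gamma)$-concealable and $p_0\ge N^{-2}$. Let $\phi$ have size $N^A$.*

*(a) If $\phi$ is increasing, it is asymptotically powerless.*

*(b) If $\max_S\mathbb P_S(\phi=0)\le\exp(-N^{2\gamma})$, then $\mathbb P_0(\phi=1)\to1$.*

*Proof.* For (a),
$$\mathbb P(\phi(G_1)=1)\le\mathbb P(\phi(G)=1)+o(1)=\mathbb P_0(\phi=1)+o(1).$$
For (b), deleting $r$ edges from a graph multiplies its $\mathbb P_S$-probability by at most $p_0^{-r}$, and there are at most $N^{2r}$ ways to delete them. Therefore
$$\mathbb P(\phi(G)=0)\le o(1)+\sum_{r\le N^\gamma}(N^2/p_0)^r\,\max_S\mathbb P_S(\phi=0)=o(1).$$
Part 2 of Definition 1 concludes. ∎

## 3 A pseudorandom matrix with correlated columns

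Throughout, $\theta=\frac12\log_2(2-2\eta)\in(0,1/2)$. Given $w\ge2$ and $L\ge1$, we set
$$s=w^L,\qquad g=(w-\theta)^L .$$
The ratio $s/g$ is the gain of the construction. It tends to infinity with $L$.

### 3.1 The distribution of a row

Let $\pi\in(0,1/2]$ and $R=\lfloor\log_2(1/\pi)\rfloor$. Draw $R$ independent vectors in $\{0,1\}^w$ with density $1+(1-2\eta)(-1)^{z_1+\dots+z_w}$. For $i\in[w]$, set $\xi_i=1$ if all $R$ vectors vanish at $i$ and an independent coin of bias $2^R\pi$ shows $1$. Otherwise set $\xi_i=0$. Call $\mu_\pi$ the law of $\xi$.

Since $w\ge2$, each $\xi_i$ is $\mathrm{Bern}(\pi)$. Since $R\ge\frac12\log_2(1/\pi)$,
$$\mu_\pi(\mathbf 1)=\pi^w(2-2\eta)^R\ge\pi^{w-\theta}.\tag{1}$$

Now put $\pi_0=\pi$ and $\pi_j=\mu_{\pi_{j-1}}(\mathbf 1)$, so that $\pi_j\le\pi_{j-1}$. We define laws $\nu_j^\pi$ on $\{0,1\}^{w^j}$, starting from $\nu_0^\pi=\mathrm{Bern}(\pi)$. To draw from $\nu_j^\pi$, split the coordinates into $w$ consecutive groups and draw $\xi\sim\mu_{\pi_{j-1}}$. Then *fill* the groups independently:

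- group $i$ is $\mathbf 1$ if $\xi_i=1$;
- group $i$ is drawn from $\nu_{j-1}^\pi$ conditioned to differ from $\mathbf 1$ if $\xi_i=0$.

By induction $\nu_j^\pi(\mathbf 1)=\pi_j$, and (1) gives
$$\nu_L^\pi(\mathbf 1)\ge\pi^{g}.\tag{2}$$
If groups are filled from independent $\mathrm{Bern}(\pi_{j-1})$ bits instead, they are independent with law $\nu_{j-1}^\pi$. All these laws are easily sampled from the top down.

### 3.2 Hiding a forest

Consider the complete $w$-ary tree of height $L$ with leaves $1,\dots,s$, and a matrix with columns indexed by $[s]\times[u_0]$. A *copy* of the leaf $i$ is a column $(i,a)$. A copy of an inner node is a union of one copy of each of its children. A copy of the root is thus described by a vector in $[u_0]^s$.

A *forest* with counts $u_0>u_1>\dots>u_L\ge0$ consists of all the columns together with, for each node of height $j\ge1$, a family of $u_j$ disjoint copies of that node. Each of these must be a union of members of the families of its children. The maximal members of a forest partition the columns.

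Let the rows be indexed by a set $Y$, and give row $y$ a parameter $\pi_y\in(0,1/2]$. We compare two random matrices.

- In the *independent matrix*, the entries are independent, with law $\mathrm{Bern}(\pi_y)$ in row $y$.
- In the *forest matrix*, a forest is drawn uniformly. Then, independently for each row $y$ and each maximal member, the entries of $y$ on that member are drawn from $\nu_j^{\pi_y}$, where $j$ is the height of the member.

**Lemma 2.** *Under Assumption 1, for all $A,a>0$ there is $w\ge2$ such that the following holds for large $N$. Put $d=\lceil N^a\rceil$. Suppose that $|Y|\le N$, $su_0\le N$, $u_{j-1}-u_j\ge d$ for $1\le j\le L$, and $\pi_y^g\ge1/N$ for all $y$. Then no circuit of size $N^A$ has advantage more than $N^{-A}$ between the two matrices.*

*Proof.* Take $w$ from Lemma 1 with exponent $(A+C+1)/a$.

Build the forest one member at a time, in order of increasing height. Each new copy of a node takes a uniformly random unused copy of each child. The number of choices at each step is deterministic, so the resulting forest is uniform. There are at most $su_0\le N$ steps.

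Every partial forest defines a matrix by the same rule as a complete one, and the first of these is the independent matrix. It therefore suffices to bound the advantage between consecutive matrices by $N^{-A-1}$.

Consider a step that adds a copy of a node of height $j$. Each child has at least $d$ unused copies, and these are maximal in the current forest. Select $d$ of them at random for each child, and index the selected copies by $[w]\times[d]$.

We are given a matrix $X$ which is either uniform or distributed as in Lemma 1. For a row $y\in Y$, let $\pi'=(\pi_y)_{j-1}$ and $R=\lfloor\log_2(1/\pi')\rfloor$, so that $R\le\log_2N$. Reserve $R$ rows of $X$ for $y$. Give the selected copy $(i,b)$ the bit $1$ if these $R$ rows all vanish at $(i,b)$ and a fresh coin of bias $2^R\pi'$ shows $1$. Otherwise give it the bit $0$. Fill each selected copy from its bit, and sample all other maximal members directly.

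If $X$ is uniform, the bits are independent $\mathrm{Bern}(\pi')$ variables, and we obtain the matrix before the step.

Otherwise the bits at $(1,J_1),\dots,(w,J_w)$ have law $\mu_{\pi'}$. The remaining bits are $\mathrm{Bern}(\pi')$, independent of these and of each other. The $w$ copies designated by $J$ are uniform among the unused ones, so we obtain the matrix after the step.

The simulation has size at most $N^C$, and Lemma 1 gives the required bound. ∎

The number of steps is at most the number of columns, however large $L$ is. This is what allows us to choose $L$ after $w$.

## 4 Computational lower bounds

### 4.1 Planting an arbitrary graph

Let $H$ be a graph with $n$ vertices. *Planting $H$* means adding to $\mathbb G(N,p_0)$ the image of $H$ under a uniformly random injection into $[N]$. The alternative of Section 1, with $S$ uniform, is obtained by planting
$$H\sim\mathbb G(n,p'),\qquad p'=\frac{p_1-p_0}{1-p_0}\le p_1.\tag{3}$$

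An *$s$-layering* of $H$ is an ordered partition of its vertices into nonempty layers $V_1,\dots,V_T$, each split into $s$ possibly empty blocks $B_{t,1},\dots,B_{t,s}$. Let $t(v)$ be the index of the layer containing $v$, and let $\Gamma(v)$ be the set of neighbors of $v$. The *load* of $v$ is
$$\ell(v)=\sum_{t<t(v)}j_t(v),\qquad j_t(v)=\max_{i\le s}|\Gamma(v)\cap B_{t,i}|.$$
When the earlier neighbors of $v$ are evenly spread over the blocks, the load is about $1/s$ times their number.

**Theorem 1.** *Suppose that Assumption 1 holds. Let $A>0$, $\gamma\in(0,1/2]$ and $\delta=\gamma/11$. There is $w\ge2$ with the following property. Let $H$ have $n$ vertices, with $2\le n\le N^\delta$, and put $q=\min(p_0,1/n)$. Suppose that, for some $L\ge1$ with $s=w^L\le N^\delta$, the graph $H$ has an $s$-layering such that*
$$q^{\,e(V_t)}\ge N^{-\delta}\ \text{ for all }t,\qquad q^{\,g\,\ell(v)}\ge N^{-\delta}\ \text{ for all }v,\tag{4}$$
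*where $e(V_t)$ is the number of edges inside $V_t$. Then the alternative obtained by planting $H$ is $(A,\gamma)$-concealable. The error terms are uniform in $H$, $L$ and $p_0$.*

*Proof.* Take $w$ from Lemma 2 with $a=5\delta$ and exponent $A+C+1$. Set
$$d=\lceil N^{5\delta}\rceil,\qquad u=(L+1)d,\qquad M=\lceil N^{8\delta}\rceil .$$
Since $L\le\log_2N$, we have $u\le N^{6\delta}$ for large $N$.

We need one operation. To *write a bit at level $j$* on a set of at most $j$ pairs, draw $j$ independent $\mathrm{Bern}(q)$ variables conditioned on their product being that bit. Use the first ones as the new edge indicators of the pairs. Writing $1$ makes all the pairs edges. Writing a $\mathrm{Bern}(q^j)$ bit makes them independent $\mathrm{Bern}(q)$.

**The construction.** Fix disjoint pools $P_v\subset[N]$ of size $M$, one for each vertex $v$ of $H$. Start with a graph $Z_0\sim\mathbb G(N,q)$ and candidate sets $C_v=P_v$. For $t=1,\dots,T$, obtain $Z_t$ from $Z_{t-1}$ as follows.

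1. If $|C_v|<u$ for some $v\in V_t$, stop and make no further changes. Otherwise pick $x_v$ uniformly in $C_v$ for each $v\in V_t$, and add the edge $x_vx_{v'}$ for every edge $vv'$ of $H$ inside $V_t$.
2. For each $v$ in a later layer with $j=j_t(v)\ge1$, and each $y\in P_v$, draw an independent vector $\xi_y\sim\nu_L^{q^j}$. For each $i\le s$, write $\xi_y(i)$ at level $j$ on the pairs $\{y,x_{v'}\}$ with $v'\in\Gamma(v)\cap B_{t,i}$. Remove $y$ from $C_v$ unless $\xi_y=\mathbf 1$.

Let $G^0\sim\mathbb G(N,r)$ be independent of all this, where $(1-r)(1-q)=1-p_0$. The graph $G$ is $Z_T\cup G^0$, relabeled by a uniformly random permutation.

**The graph $G$ is indistinguishable from the null.** With $Z_0$ in place of $Z_T$ we would get exactly $\mathbb G(N,p_0)$. So we compare $Z_{t-1}$ with $Z_t$.

Condition on the candidate sets after step $t-1$, and on the status of all pairs except those with both endpoints in pools of layers $t,t+1,\dots,T$. The latter pairs have not been touched, so they are independent $\mathrm{Bern}(q)$. We may assume that the construction does not stop at or before step $t$.

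For each $v\in V_t$, choose a uniformly random sequence $z_{v,1},\dots,z_{v,u}$ of distinct elements of $C_v$. Let $Y$ be the set of vertices $y$ treated in part 2 of step $t$, and put $\pi_y=q^{j_t(v)}$ for $y\in P_v$. We use two operations.

- To *write a matrix* $\xi$ with rows $Y$ and columns $[s]\times[u]$, write each entry $\xi_y(i,b)$, for $y\in P_v$, at level $j_t(v)$ on the pairs $\{y,z_{v',b}\}$ with $v'\in\Gamma(v)\cap B_{t,i}$. Different entries use disjoint sets of pairs.
- To *plant at* $\mathbf a\in[u]^s$, add the edges of $H$ inside $V_t$, placing each $v\in B_{t,i}$ at $z_{v,a_i}$.

Consider four experiments.

(I) Write the independent matrix.

(II) Write the forest matrix with counts $u_j=(L+1-j)d$.

(III) Do as in (II), then plant at one of the $d$ copies of the root, chosen uniformly.

(IV) Choose $\mathbf a$ uniformly. Write a matrix whose row $y$ has law $\nu_L^{\pi_y}$ on the columns $(i,a_i)$ and independent $\mathrm{Bern}(\pi_y)$ entries elsewhere. Then plant at $\mathbf a$.

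Experiment (I) produces the law of $Z_{t-1}$, and (IV) produces that of $Z_t$.

By (4) we have $\pi_y^g\ge N^{-\delta}$, so Lemma 2 applies. It bounds the advantage between (I) and (II) by $1/N$.

In (III), the chosen copy $\mathbf a$ is uniform in $[u]^s$. Given $\mathbf a$, the members outside it form a uniform forest on the other columns, with counts $u_j-1$. Lemma 2, applied to those columns, bounds the advantage between (III) and (IV) by $1/N$.

To compare (II) and (III), condition on the forest and on the $z_{v,b}$. The pairs on which one could plant are disjoint for different copies of the root, and are unaffected by writing. The likelihood ratio of (III) to (II) is therefore $\Xi/\mathbb E\Xi$, where $\Xi\sim\mathrm{Bin}(d,q^{e(V_t)})$ counts the copies in which all the required edges are present. By (4), the total variation distance is at most $(\mathbb E\Xi)^{-1/2}\le N^{-2\delta}$.

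Summing over the $T\le N^\delta$ layers, every test of size $N^A$ has advantage at most $N^\delta(2/N+N^{-2\delta})=o(1)$ between $G$ and the null.

**The graph $G$ contains $H$.** We may draw all the vectors $\xi_y$ in advance. By (2) and (4), the elements of $P_v$ survive until step $t(v)$ independently, each with probability at least $q^{g\ell(v)}\ge N^{-\delta}$. The expected number of survivors is at least $N^{7\delta}\ge2u$. By Chernoff's bound, the construction stops early with probability at most $n\exp(-N^{7\delta}/8)=o(1)$.

From now on we condition on it not stopping. Each $x_v$ survived all earlier steps, so it is adjacent to $x_{v'}$ for every earlier neighbor $v'$ of $v$. Hence $Z_T$ contains the image $H(x)$ of $H$ under $v\mapsto x_v$.

**The graph $G$ contains a sample from the alternative.** Let
$$F=\bigl\{\{y,x_{v'}\}:\ v'\in\Gamma(v),\ t(v')<t(v),\ y\in P_v\setminus\{x_v\}\bigr\}.$$
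Outside $F\cup H(x)$, the graph $Z_T$ agrees with $Z_0$. Moreover, $x$ and the event that the construction does not stop are independent of $Z_0$. Define
$$G^-=(Z_0\setminus F)\cup G^0\cup H(x),$$
relabeled by the same permutation as $G$. Then $G^-\subset G$, and the two graphs differ only on $F$. There are at most $n^2M\le N^\gamma$ pairs in $F$, and each has an endpoint in the image of $x$.

It remains to show that, given $x$, the law of $G^-$ is within $o(1)$ in total variation of that of $\mathbb G(N,p_0)\cup H(x)$.

After relabeling, $x$ is a uniform injection. Given $x$, the sets $P_v\setminus\{x_v\}$ are uniformly random disjoint subsets of the other $N-n$ vertices. Call their union $U$. Given these sets too, the edges of $G^-$ outside $H(x)$ are independent, with probability $r$ on $F$ and $p_0$ elsewhere. Put
$$\chi=\frac{(p_0-r)^2}{p_0(1-p_0)}=\frac{q^2(1-p_0)}{(1-q)^2p_0}\le2q\le\frac2n .$$
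Let $\Lambda$ be the likelihood ratio of $G^-$ with respect to $\mathbb G(N,p_0)\cup H(x)$, given $x$. Let $(F',U')$ be an independent copy of $(F,U)$ given $x$. Under the reference law,
$$\mathbb E\Lambda^2=\mathbb E(1+\chi)^{|F\cap F'|}\le\mathbb E\,e^{2|U\cap U'|}\le\exp\Bigl(\frac{(e^2-1)(nM)^2}{N-n}\Bigr).$$
The first inequality uses $|F\cap F'|\le n|U\cap U'|$. The second bounds the moment generating function of a hypergeometric variable by that of the corresponding binomial variable.

Since $(nM)^2=O(N^{18\delta})=o(N)$, we get $\mathbb E\Lambda^2\to1$. So $G^-$ can be coupled to agree with a sample $G_1$ from the alternative, with the same $x$, with probability tending to one. ∎

By uniformity, Theorem 1 also applies to a random $H$ that has a suitable layering with probability tending to one. A layering that satisfies (4) for a graph does so for all its spanning subgraphs. In the applications we may assume that $\gamma\le1/2$.

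### 4.2 The sparse regime

**Theorem 2.** *Under Assumption 1, for all $A,K,\gamma>0$ there is $\alpha_0<1$ such that the following holds for each fixed $\alpha\in(\alpha_0,1)$. If*
$$n\to\infty,\qquad n\le N^{1-\alpha},\qquad\lambda_0=(N/n)^\alpha,\qquad\lambda_1\le\frac K{1-\alpha},$$
*then the alternative is $(A,\gamma)$-concealable. In particular, every increasing test of size $N^A$ is asymptotically powerless.*

Take $K>2$, $\lambda_1=K/(1-\alpha)$ and $n=\lfloor N^{1-\alpha}\rfloor$, with $\alpha>1/2$. Then $n^2/N\to0$, $\lambda_0\to\infty$, $\lambda_1$ is constant, and the broad scan test is asymptotically powerful. This lies within the range of Open Problem 3 of [VA15].

The proof uses the following lemma, established in Section 6.2.

**Lemma 3.** *For every $s$ there is $\lambda_*$ such that, for each fixed $\lambda\ge\lambda_*$, with probability tending to one $\mathbb G(n,\lambda/n)$ has an $s$-layering whose layers are independent sets and whose loads are at most $5\lambda/s$.*

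*Proof of Theorem 2.* Take $\delta$ and $w$ from Theorem 1. Choose $L$ such that $10Kg/s\le\delta$. Then choose $\alpha_0$ such that $1-\alpha_0\le\delta$ and $K/(1-\alpha_0)\ge\lambda_*$.

Put $\lambda=K/(1-\alpha)$. By (3), we may regard $H$ as a subgraph of $\mathbb G(n,\lambda/n)$, and we use the layering of Lemma 3. The first condition in (4) is then trivial. Since $p_0=n^{-1}(n/N)^{1-\alpha}$, we have $q=p_0$ and $\log(1/q)\le2(1-\alpha)\log N$. Hence
$$g\,\ell(v)\log(1/q)\le\frac{5\lambda g}s\cdot2(1-\alpha)\log N=\frac{10Kg}{s}\log N\le\delta\log N .$$
Theorem 1 and Proposition 1 now apply. ∎

### 4.3 The dense regime and planted clique

**Theorem 3.** *Under Assumption 1, for all $A,\gamma>0$ there is $c>0$ such that the following holds. If $p_0\in(0,1)$ is fixed, $p_0<p_1\le1$ and $2\le n\le(\log N)^{1+c}$, then the alternative is $(A,\gamma)$-concealable.*

*Proof.* Take $\delta$ and $w$ from Theorem 1, and define $c_0>0$ by $w-\theta=w^{1-c_0}$. Then $g=s^{1-c_0}$. Let $s$ be the largest power of $w$ not exceeding $(\log N)^{1/3}$, and let $c=c_0/4$.

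Split the complete graph on $n$ vertices into layers of $s$ vertices, the last one possibly smaller, with at most one vertex in each block. Then $e(V_t)\le(\log N)^{2/3}$ and $\ell(v)\le n/s$. Also $\log(1/q)=O(\log\log N)$. Consequently $e(V_t)\log(1/q)=o(\log N)$, and
$$g\,\ell(v)\log(1/q)\le ns^{-c_0}\,O(\log\log N)=O\bigl((\log N)^{1-c_0/12}\log\log N\bigr)=o(\log N).$$
So (4) holds for the complete graph, and hence for $H$. ∎

**Corollary 1.** *Suppose that Assumption 1 holds, and let $n\le(\log N)^{1+o(1)}$.*

*(a) Every increasing polynomial-time test for a clique of size $n$ planted in $\mathbb G(N,1/2)$ is asymptotically powerless.*

*(b) Every polynomial-time algorithm that always outputs an upper bound on the clique number outputs at least $n$ on $\mathbb G(N,1/2)$, with probability tending to one.*

*Proof.* Part (a) is Proposition 1(a). For (b), the test that returns $1$ when the output is at least $n$ has no type II error, so Proposition 1(b) applies. ∎

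### 4.4 Relaxations of the scan statistic

If we only want a dense subgraph, rather than a sample from the alternative, the community can have any polynomial size. Under the null with $\lambda_0=(N/n)^\alpha$, we have $W_n^*\le(1+o(1))\,n/(1-\alpha)$ with probability tending to one [VA15, proof of Theorem 1].

**Theorem 4.** *Under Assumption 1, for all $A,K>0$ and $\kappa\in(0,1)$ there is $\alpha_0<1$ such that the following holds for each fixed $\alpha\in(\alpha_0,1)$. Let $n=\lfloor N^\kappa\rfloor$ and $\lambda_0=(N/n)^\alpha$. If a statistic $\overline W$ is computed by a deterministic circuit of size $N^A$ and satisfies $\overline W\ge W_n^*$ on every graph, then*
$$\mathbb P_0\Bigl(\overline W\ge\frac{Kn}{1-\alpha}\Bigr)\to1 .$$

*Proof.* Take $w$ from Lemma 2 with $a=(1-\kappa)/2$ and exponent $A+C+1$. Choose $L$ such that $s/g\ge8K$, and let $1-\alpha_0=1/(2g)$. Put
$$j=\Bigl\lfloor\frac1{2g(1-\alpha)}\Bigr\rfloor\ge\frac1{4g(1-\alpha)},\qquad b=\Bigl\lfloor\frac n{2s}\Bigr\rfloor,\qquad u_i=(L+1-i)d .$$

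Fix $su_0$ disjoint sets of $b$ vertices, and regard them as the columns of a matrix. They cover $o(N)$ vertices. The other vertices are the rows. An entry is $1$ if the row has at least $j$ neighbors in the column. Under the null this is the independent matrix with parameter
$$\pi=\mathbb P(\mathrm{Bin}(b,p_0)\ge j)=(n/N)^{(1-\alpha)j+o(1)},$$
so that $\pi^g\ge(n/N)^{1/2+o(1)}$.

Draw the forest matrix instead, and sample the graph from its null conditional law given the matrix. By Lemma 2, the test $\{\overline W\ge Kn/(1-\alpha)\}$ has advantage $o(1)$ between the new graph and the null.

Fix a copy of the root. By (2), the number of rows equal to $\mathbf 1$ on it is binomial with mean at least $(N/2)\pi^g\gg n$. With probability tending to one, we can therefore take $\lceil n/2\rceil$ such rows. Together with the $sb$ vertices of the copy, they form a set of at most $n$ vertices spanning at least $sjn/2\ge Kn/(1-\alpha)$ edges. So $\overline W\ge Kn/(1-\alpha)$ with probability tending to one for the new graph, and hence also under the null. ∎

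## 5 Discussion

### 5.1 Scope of the results

Our results fall short of hardness for all tests in the unmodified model. The graph $G$ has extra edges from the pools to the community, and we do not know how to remove them. Under Assumption 1, a polynomial-time test solving Open Problem 3 of [VA15] would have to detect the community and yet lose its power when these edges are added.

The order of quantifiers also matters. In Theorems 2 and 4, $\alpha_0$ depends on $A$. We thus exclude any single polynomial-time procedure that works for all $\alpha$, but we do not prove superpolynomial hardness at one fixed $\alpha$. In Corollary 1 the hardness is superpolynomial for a single sequence, such as $n=\lceil\log N\log\log N\rceil$.

### 5.2 Open problems

**Open problem 1.** *Does Assumption 1 imply that all polynomial-time tests are asymptotically powerless in the setting of Theorem 2?*

The exponent $c$ in Theorem 3 is small because each round multiplies the number of columns by $w$ and gains only a fraction $\theta/w$.

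**Open problem 2.** *Does Assumption 1 imply that a clique of size $N^{c}$ is concealable, for some $c>0$?*

## 6 Proofs of auxiliary results

### 6.1 Proof of Lemma 1

This is the usual reduction from search to decision. Suppose that, for some $w$ and infinitely many $d$, a circuit $\Psi$ of size $d^A$ has advantage more than $d^{-A}$. We show how to recover any $w$-subset $T$ of $[D]$, where $D=wd$.

Keep only the samples with label $0$. Each sample is kept with probability $1/2$, and the kept vectors have density $1+(1-2\eta)(-1)^{\sum_{i\in T}x_i}$. Split $[D]$ at random into $w$ classes of size $d$. With probability $d^w/\binom Dw\ge e^{-w}$, the set $T$ meets each class exactly once. Suppose that it does.

To decide whether a coordinate $k$ belongs to $T$, take a fresh batch of kept vectors and replace their $k$th coordinates by fair bits. Then permute the coordinates within each class uniformly, using the same permutations for the whole batch. If $k\in T$, the resulting matrix is uniform. If $k\notin T$, it has the law of $X$. Running $\Psi$ on $d^{2A+1}$ independent batches separates the two cases with error $e^{-\Omega(d)}$, by Hoeffding's inequality. Doing this for all $k$ recovers $T$.

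Repeat with $\lceil3e^w\rceil$ independent splittings, and return the candidate that best predicts the labels of $d$ fresh samples. The parity on $T$ predicts a label with probability $1-\eta$, and every other parity with probability $1/2$. The procedure therefore succeeds with probability at least $1-e^{-3}-o(1)$.

For large $d$ its size is at most $D^{A'}$, where $A'$ depends on $A$ but not on $w$. This contradicts Assumption 1 if $w$ is the value that the assumption provides for $A'$. ∎

### 6.2 Proof of Lemma 3

Let $\lambda$ be large. With probability tending to one, $H\sim\mathbb G(n,\lambda/n)$ has the following three properties.

(a) Its chromatic number is at most $\lambda/\log\lambda$. This follows from Łuczak's theorem [Łuc91], which gives $(1+o_\lambda(1))\lambda/(2\log\lambda)$.

(b) The set $Q_0$ of vertices of degree more than $2\lambda$ has size at most $2e^{-\lambda/3}n$. This follows from the Chernoff and Chebyshev inequalities.

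(c) Every set of $k\le n/(36\lambda^3)$ vertices spans at most $3k/2$ edges. Indeed, the expected number of exceptions is at most
$$\sum_k\Bigl(\frac{en}k\Bigr)^k\Bigl(\frac{e\lambda k}{3n}\Bigr)^{3k/2}\le\sum_k\bigl(3\sqrt{\lambda^3k/n}\bigr)^k=o(1).$$

We first isolate the atypical vertices, as in [AK97]. Starting from $Q_0$, repeatedly add a vertex with at least three neighbors in the current set. If $|Q_0|+1$ vertices were added, we would have $2|Q_0|+1$ vertices spanning at least $3|Q_0|+3$ edges, contrary to (b) and (c). So the process ends with a set $Q$ of size at most $2|Q_0|$.

By (c), every nonempty subset of $Q$ contains a vertex with at most three neighbors in that subset. Hence $Q$ can be ordered so that each of its vertices has at most three earlier neighbors. These vertices, one per layer, form the first layers. Their loads are at most $3$.

Each vertex outside $Q$ has degree at most $2\lambda$ and at most two neighbors in $Q$. The remaining layers are the color classes of $H-Q$, of which there are at most $\lambda/\log\lambda$. Assign each vertex outside $Q$ to one of the $s$ blocks of its layer, uniformly and independently.

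Fix $v\notin Q$, and suppose that it has $m_t$ neighbors in the color class $V_t$. Bounding the largest deviation of the $s$ block counts by the Euclidean norm of all the deviations gives
$$\mathbb E\,j_t(v)\le m_t/s+\sqrt{m_t}.$$
By the Cauchy–Schwarz inequality, the color classes contribute at most
$$\frac{2\lambda}s+\lambda\sqrt{\frac2{\log\lambda}}\le\frac{3\lambda}s$$
to the expected load of $v$.

This contribution is a function of at most $2\lambda$ independent choices, and each choice changes it by at most one. By McDiarmid's inequality, it exceeds $4\lambda/s$ with probability at most $e^{-\lambda/s^2}$. Each such event shares variables with at most $4\lambda^2$ others. For large $\lambda$ we have $e(4\lambda^2+1)e^{-\lambda/s^2}\le1$, so the Lovász local lemma provides an assignment avoiding all of them. All loads are then at most $3+4\lambda/s\le5\lambda/s$. ∎
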